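\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bde}{{\mathbf{e}}}
\newcommand{\bdx}{{\mathbf{x}}}
\newcommand{\bdy}{{\mathbf{y}}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proofend}{\hfill{$\Box$}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The critical index for Ces\`aro means on the parabolic biangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\bf Abstract. }
{\small
We determine the order of the Lebesgue constants of the Ces\`aro $(C,\delta)$
means for the weight $(1-x_2)^{\alpha-1/2}(x_2-x_1^2)^{\beta-1/2}$ on the
parabolic biangle, for all $\alpha,\beta>-\frac12$ and all $\delta>-1$. The
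means of every continuous function converge uniformly if and only if
$\delta>\frac12+\max\{\alpha,0\}+\max\{\beta,0\}$. This lowers the sufficient
index of zu Castell, Filbir and Xu by $\frac12$, disproves their conjecture
that it is sharp, and removes their restriction $\alpha-\frac12\ge\beta\ge0$.
We also find the critical index and the order of the Lebesgue function at each
point of the biangle.}

{\small\bf Keywords. }
{\small Ces\`aro summability, parabolic biangle, Jacobi polynomials, critical
index, Lebesgue function, finite speed of propagation}

\section{Introduction}

How much smoothing an orthogonal expansion needs in order to converge depends
on the weight and on the shape of the domain. A natural test case in two
variables is the \emph{parabolic biangle}
$$
B=\{\bdx=(x_1,x_2)\in\mathbb R^2: x_1^2\le x_2\le1\},
$$
whose boundary consists of an arc and a segment meeting in two corners. We
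equip it with the measure
$$
d\mu(\bdx)=\tfrac12(1-x_2)^{\alpha-\frac12}(x_2-x_1^2)^{\beta-\frac12}\,d\bdx,
\qquad \alpha,\beta>-\tfrac12 .
$$
These are exactly the parameters for which $\mu$ is finite. An orthogonal basis
of $L^2(\mu)$ is formed by the polynomials (see \cite{Ko75})
$$
P_{n,k}^{\alpha,\beta}(\bdx)=P_{n-k}^{(\alpha-\frac12,\beta+k)}(2x_2-1)\,
x_2^{k/2}\,P_k^{(\beta-\frac12,\beta-\frac12)}(x_1x_2^{-1/2}),\qquad 0\le k\le n,
$$
where $P_m^{(a,b)}$ is the Jacobi polynomial. Let $\mathcal P_n$ be the
orthogonal projection onto the span of those of degree $n$. For $\delta>-1$ the
\emph{Ces\`aro $(C,\delta)$ means} are
$$
\cS_n^\delta=\sum_{j=0}^n\frac{A_{n-j}^\delta}{A_n^\delta}\,\mathcal P_j,
\qquad A_t^\delta=\frac{\Gamma(t+\delta+1)}{\Gamma(t+1)\Gamma(\delta+1)} .
$$

On the sphere, the ball and the simplex, with nonnegative parameters, the
critical index and the order of the Lebesgue constants are known from the work
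of Li and Xu \cite{LX} and of Dai and Xu \cite{DX}. For the biangle, zu Castell,
Filbir and Xu \cite{CFX} proved that $\cS_n^\delta f\to f$ uniformly for all
$f\in C(B)$ provided that
\begin{equation}\label{old}
\alpha-\tfrac12\ge\beta\ge0\quad\text{and}\quad\delta>\alpha+\beta+1,
\end{equation}
and they conjectured that this fails for $\delta\le\alpha+\beta+1$. The
restriction on the parameters comes from the product formula of Koornwinder and
Schwartz \cite{KS}, which reduces the problem to the corner $\bde=(1,1)$. Xu
\cite[Section 2]{Xu} uses the same result in his study of paraboloids, and notes
that at the single point $\bde$ the restriction is not needed. We know of no
later improvement of \eqref{old}. We show that in this range the critical index
is $\alpha+\beta+\frac12$, and we determine it for all other parameters as well.

\medskip
We do not use the product formula. The upper estimates combine finite speed of
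propagation with an $L^2$ estimate of the kernel. This scheme is well known for
spectral multipliers, see \cite{CGT,DOS,Si}, and \cite{Ma,CCM} for commuting
operators on spheres. Two things have to be supplied here. One is a sharp bound
for the kernel of $\mathcal P_n$ on the diagonal. For this we write Jacobi
polynomials with a varying parameter as Taylor coefficients involving a power of
a Blaschke factor, a representation of the kind used by Szehr and Zarouf
\cite{SZ}. The other is a way around the fact that the degree is not a smooth
even function of the two relevant spectral parameters. The lower estimates rest
on the Liouville--Steklov method \cite[Chapter 8]{Sz} and on van der Corput's
estimates.

Section \ref{sec:means} describes the expansion in spherical coordinates. The
results are stated in Section \ref{sec:results} and proved in Sections
\ref{sec:upper} and \ref{sec:lower}. The letter $c$ stands for positive
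constants that may depend on $\alpha,\beta,\delta$ and may change from line to
line, and $X\sim Y$ means $c^{-1}Y\le X\le cY$.

\section{Ces\`aro means on the biangle}\label{sec:means}

Put $a=\alpha-\frac12>-1$ and $\lambda=\alpha+\beta+\frac12$. We write
$\bdx=(r\cos\theta,r^2)$ with $r=\cos\psi$, $0\le\psi\le\frac\pi2$,
$0\le\theta\le\pi$, and identify $B$ with a quarter of the unit sphere through
$$
(u_1,u_2,u_3)=\Big(x_1,\sqrt{x_2-x_1^2},\sqrt{1-x_2}\Big)
=(\cos\psi\cos\theta,\cos\psi\sin\theta,\sin\psi).
$$
Let $d(\bdx,\bdy)$ and $\nabla$ be the spherical distance and gradient. Then
$$
d\mu=\omega\,d\psi\,d\theta,\qquad
\omega=\sin^{2\alpha}\psi\,\cos^{2\beta+1}\psi\,\sin^{2\beta}\theta,
$$
so $\mu$ has density $u_2^{2\beta}u_3^{2\alpha}$ with respect to surface
measure. For $R>0$ set
$$
w_R(\bdx)=(u_2+R^{-1})^{2\beta}(u_3+R^{-1})^{2\alpha}.
$$
Since $\int_{|s-u|\le\rho}|s|^{2\gamma}ds\le c\rho(|u|+\rho)^{2\gamma}$ for
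$\gamma>-\frac12$, we have
\begin{equation}\label{vol}
\mu\{\bdy:d(\bdx,\bdy)\le R^{-1}\}\le cR^{-2}w_R(\bdx).
\end{equation}
With $t_\pm=\max\{\pm t,0\}$, define $\sigma=\frac12+\alpha_++\beta_+$ and
$\sigma'=2\alpha_-+2\beta_-<2$. Then
\begin{equation}\label{doub}
(R/R')^{\sigma'}\le w_R(\bdx)/w_{R'}(\bdx)\le(R'/R)^{2\sigma-1},\qquad 0<R\le R'.
\end{equation}

The normalized basis is $\Phi_{n,k}(\bdx)=p_{n,k}(r)q_k(\theta)$. Here $q_k$ is
the positive multiple of $P_k^{(\beta-\frac12,\beta-\frac12)}(\cos\theta)$ of
norm one in $L^2(\sin^{2\beta}\theta\,d\theta)$. Further, with $m=n-k$,
$$
\nu=\nu_k=k+\beta,\qquad\Lambda=\Lambda_{n,k}=2n-k+\lambda>\nu,
$$
we have by \cite[(4.3.3)]{Sz}
\begin{equation}\label{norm}
p_{n,k}(r)=\gamma_{n,k}\,r^kP_m^{(a,\nu)}(2r^2-1),\qquad
\gamma_{n,k}^2=\frac{2\Lambda\,m!\,\Gamma(n+\lambda)}{\Gamma(m+a+1)\Gamma(n+\beta+1)}
\sim\frac{n^{a+1}}{(m+1)^{a}}
\end{equation}
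for $n\ge1$. The function
$v_{n,k}(\psi)=\sin^\alpha\psi\cos^{\beta+\frac12}\psi\;p_{n,k}(\cos\psi)$ has
norm one in $L^2(0,\frac\pi2)$ and solves \cite[(4.24.2)]{Sz}
\begin{equation}\label{ode}
v''+Qv=0,\qquad Q=\Lambda^2-\frac{a^2-\frac14}{\sin^2\psi}-\frac{\nu^2-\frac14}{\cos^2\psi}.
\end{equation}
We also need $q_k(0)=ck^\beta(1+O(1/k))$ and the classical estimates
\cite[(7.32.5), (8.21.18)]{Sz}
\begin{gather}
q_k(\theta)^2\le c\big(\sin\theta+(k+1)^{-1}\big)^{-2\beta},\label{qbound}\\
\sin^\beta\theta\;q_k(\theta)=\sqrt{2/\pi}\,\cos(\nu_k\theta-\beta\pi/2)+O(1/(k\theta)),
\qquad 1/k\le\theta\le3\pi/4.\label{darboux}
\end{gather}

The kernel of $\mathcal P_n$ is
$P_n(\bdx,\bdy)=\sum_k\Phi_{n,k}(\bdx)\Phi_{n,k}(\bdy)$. Let $\cK_n^\delta$ be
the kernel of $\cS_n^\delta$, and let
$$
L_n^\delta(\bdx)=\int_B|\cK_n^\delta(\bdx,\bdy)|\,d\mu(\bdy)
$$
be the \emph{Lebesgue function}. It is the norm of the functional
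$f\mapsto\cS_n^\delta f(\bdx)$ on $C(B)$, and it is at least $1$ because
$\cS_n^\delta1=1$. Since the kernel is symmetric, the norms of $\cS_n^\delta$ on
$C(B)$ and on $L^1(\mu)$ both equal $\max_BL_n^\delta$.

For a function $G$ on $\mathbb R^2$, let $G(\Lambda,\nu)$ be the operator that
multiplies $\Phi_{j,k}$ by $G(\Lambda_{j,k},\nu_k)$. If $G$ is a Schwartz
function, this operator has a continuous kernel $\cK_G$. Note that the degree is
$j=\frac12(\Lambda+\nu-\lambda-\beta)$. The following form of finite speed of
propagation is proved by the usual weighted energy estimate.

\begin{lem}\label{lem:speed}
Let $G$ be a Schwartz function, even in each variable, whose Fourier transform
is supported in $|t_1|+|t_2|\le\rho$. Then $\cK_G(\bdx,\bdy)=0$ for
$d(\bdx,\bdy)>\rho$.
\end{lem}

{\it Proof. }
Let $\mathcal M=-\omega^{-1}\partial_\theta\,\omega\,\partial_\theta$ and
$\mathcal L=-\omega^{-1}\partial_\psi\,\omega\,\partial_\psi+\sec^2\psi\,\mathcal M$.
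The differential equation of $q_k$ and \eqref{ode} give
$(\mathcal M+\beta^2)\Phi_{j,k}=\nu^2\Phi_{j,k}$ and
$(\mathcal L+\lambda^2)\Phi_{j,k}=\Lambda^2\Phi_{j,k}$. A polynomial $f$ in
$\bdx$ satisfies $\partial_\psi f=O(\psi)$ and $\partial_\theta f=O(\sin\theta)$.
So integration by parts produces no boundary terms, and for Lipschitz $g$
$$
\int(\mathcal Lf)g\,d\mu=\int\nabla f\cdot\nabla g\,d\mu,\qquad
\int(\mathcal Mf)g\,d\mu=\int\partial_\theta f\,\partial_\theta g\,d\mu .
$$
Let $f$ be a real polynomial, $U(t)=\int_0^t\cos(t'\Lambda)f\,dt'$, $s>0$, and
let $\phi$ be Lipschitz with $|\nabla\phi|\le1$. The energy
$E(t)=\int e^{2s\phi}(U_t^2+|\nabla U|^2+\lambda^2U^2)\,d\mu$ satisfies
$$
|E'(t)|=4s\Big|\int e^{2s\phi}U_t\,\nabla\phi\cdot\nabla U\,d\mu\Big|\le2sE(t).
$$
Hence $\|e^{s\phi}\cos(t\Lambda)f\|_2\le e^{s|t|}\|e^{s\phi}f\|_2$, and by
density this holds for all $f\in L^2(\mu)$. Taking
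$\phi=d(\cdot,\operatorname{supp}f)$ and $s\to\infty$, we see that
$\cos(t\Lambda)$ enlarges supports by at most $|t|$. Since
$|\partial_\theta\phi|\le1$, the same argument applies to $\cos(t\nu)$. Finally,
$G(\Lambda,\nu)$ is a superposition of the operators
$\cos(t_1\Lambda)\cos(t_2\nu)$ with $|t_1|+|t_2|\le\rho$.
\proofend

\section{Summability of Ces\`aro expansions on the biangle}\label{sec:results}

For $n\ge2$ let $\ell_n(s)$ be $1$ if $s<0$, $\log n$ if $s=0$, and $n^s$ if
$s>0$. Our main result is the analogue for the biangle of
\cite[Theorem 2.2]{DX}.

\begin{theorem}\label{th-main}
Let $\alpha,\beta>-\frac12$, $\delta>-1$ and $\sigma=\frac12+\alpha_++\beta_+$.
Then, for $n\ge2$,
$$
\|\cS_n^\delta\|_{C(B)\to C(B)}=\|\cS_n^\delta\|_{L^1(\mu)\to L^1(\mu)}
\sim\ell_n(\sigma-\delta).
$$
\end{theorem}

The behaviour at a given point depends only on the sides of $B$ that contain it.
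Define
$$
\sigma(\bdx)=\begin{cases}
\frac12,& x_1^2<x_2<1,\\
\frac12+\alpha,& x_1^2<x_2=1,\\
\frac12+\beta,& x_1^2=x_2<1,\\
\frac12+\alpha+\beta,& x_1^2=x_2=1,
\end{cases}
$$
so that $\sigma=\max_B\sigma(\bdx)$.

\begin{theorem}\label{th-point}
Let $\alpha,\beta>-\frac12$, $\delta>-1$ and $\bdx\in B$. Then
$L_n^\delta(\bdx)\sim\ell_n(\sigma(\bdx)-\delta)$ for $n\ge2$, with constants
that may depend on $\bdx$.
\end{theorem}

\begin{cor}
Let $\alpha,\beta>-\frac12$ and $\delta>-1$.
\begin{enumerate}
\item[(i)] $\cS_n^\delta f\to f$ uniformly for every $f\in C(B)$ if and only if
$\delta>\sigma$. The same condition is necessary and sufficient for convergence
in $L^1(\mu)$, and it is sufficient in $L^p(\mu)$, $1<p<\infty$.
\item[(ii)] $\cS_n^\delta f(\bdx)\to f(\bdx)$ for every $f\in C(B)$ if and only
if $\delta>\sigma(\bdx)$.
\end{enumerate}
\end{cor}

{\it Proof. }
The means of a polynomial converge to it, and polynomials are dense. Apply the
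two theorems, the Banach--Steinhaus theorem and, for $1<p<\infty$,
interpolation.
\proofend

Thus, for $\alpha-\frac12\ge\beta\ge0$, uniform convergence persists for
$\alpha+\beta+\frac12<\delta\le\alpha+\beta+1$, contrary to the conjecture in
\cite{CFX}. For the Chebyshev weight, $\alpha=\beta=0$, the critical index is
$\frac12$, as on the disk. If $\alpha$ or $\beta$ is negative, the corners are
not the worst points, so no reduction to $\bde$ is possible. We make no claim
about the best index in $L^p$ for $1<p<\infty$.

\section{Proof of the upper estimates}\label{sec:upper}

The central step is the following bound.

\begin{pro}\label{pro:diag}
For $n\ge1$ and $\bdx\in B$ we have $P_n(\bdx,\bdx)\le cn/w_n(\bdx)$.
\end{pro}

{\it Proof. }
We may assume that $n$ is large. Put
$$
K=1+nr,\quad\eps=1-r^2=u_3^2,\quad U=(u_3+n^{-1})^{-2\alpha},\quad
\varpi_k=1+\big((k+1)/K\big)^{2\beta}.
$$
We have $u_2+n^{-1}\sim(K/n)(\sin\theta+K^{-1})$, and \eqref{qbound} gives
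$q_k(\theta)^2\le c\varpi_k(\sin\theta+K^{-1})^{-2\beta}$. So it suffices to
prove
\begin{equation}\label{goal}
\sum_{k=0}^n\varpi_k\,p_{n,k}(r)^2\le cX,\qquad X=n(K/n)^{-2\beta}U .
\end{equation}
With $m=n-k$,
\begin{align}
P_m^{(a,\nu)}(2r^2-1)&=\binom{m+a}{m}\,{}_2F_1(-m,n+\lambda;a+1;\eps)\label{hyp}\\
&=(-1)^m\binom{n+\beta}{m}\,{}_2F_1(-m,n+\lambda;\nu+1;r^2).\notag
\end{align}
Termwise estimation bounds the two series by $e^{cmn\eps}$ and
$e^{cK^2/(k+1)}$, respectively. Moreover,
$\binom{n+\beta}{m}\le cn^{\beta+k}/\Gamma(k+\beta+1)$ and
$n\le(m+1)(k+1)$. Hence \eqref{norm} yields
\begin{align}
p_{n,k}(r)^2&\le cn^{a+1}(m+1)^ae^{cmn\eps},\label{E1}\\
p_{n,k}(r)^2&\le cn^{2\beta+1}\Big(\frac{cK}{k+1}\Big)^{2k}e^{cK^2/(k+1)}.\label{E2}
\end{align}
We split the sum in \eqref{goal} into three parts.

\medskip\noindent
{\it Case 1.} The terms with $k\ge c_1K$, where $c_1\ge2$ is large.

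By \eqref{E2}, $p_{n,k}(r)^2\le cn^{2\beta+1}2^{-k}$, so these terms contribute
at most $cn^{2\beta+1}2^{-K}$. They occur only if $r\le\frac12$, and then
$U\sim1$. Their sum is therefore at most $cX$. If $nr<1$, there are boundedly
many other terms, each at most $cn^{2\beta+1}$ by \eqref{E2}, and \eqref{goal}
follows. From now on let $nr\ge1$, so that $K\sim nr$ and
$X\sim nr^{-2\beta}U$.

\medskip\noindent
{\it Case 2.} The terms with $k+1\le c_2nr$, where $c_2\le\frac12$ is small.

Let $I$ be the interval of those $\psi$ for which both fractions in \eqref{ode}
have modulus at most $\Lambda^2/4$. For small $c_2$ it contains
$[\frac\pi6,\frac\pi3]$, and it contains the coordinate $\psi$ of $\bdx$ unless
$u_3\le c/n$. On $I$ we have $Q\sim\Lambda^2$, and the variation of $Q$ is at
most $\Lambda^2/2$. For $v=v_{n,k}$ the function $E=v^2+v'^2/Q$ satisfies
$|E'|\le|Q'/Q|E$, so $\max_IE\le c\min_IE$. If $h\ge0$ is a fixed smooth bump
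function supported in $(\frac\pi6,\frac\pi3)$, then
$\int hv'^2=\int(hQ+\frac12h'')v^2\le c\Lambda^2$. Thus $\int hE\le c$, and
$v^2\le c$ on $I$. This gives
$$
p_{n,k}(r)^2\le cr^{-2\beta-1}U
$$
unless $u_3\le c/n$. In the latter case the same bound follows from \eqref{E1},
since $m\sim n$. As $2\beta>-1$, the weights $\varpi_k$ in this case have sum at
most $cnr$, and the contribution is at most $cX$.

\medskip\noindent
{\it Case 3.} The remaining terms, for which $\varpi_k\sim1$.

For $M=1,2,4,\dots\le n+1$ let
$$
\mathcal I_M=\{m: M\le m+1<2M,\ 0\le n-m<c_1K\}.
$$
If $r\le r_0=1/(4c_1)$, the nonempty blocks have $M\sim n$ and at most $cnr$
elements. By \eqref{E1}, the blocks with $Mn\eps\le1$ contribute at most
$$
c\sum_{M}(nM)^{a+1}\le c\min\{n^2,\eps^{-1}\}^{a+1}\le cnU ,
$$
and they occur only if $r\sim1$. It remains to treat the blocks with
$Mn\eps>1$. If there are any, then $U\sim\eps^{-\alpha}$. Put
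$$
N=n+\beta,\qquad b_m=r^{N-m}P_m^{(a,N-m)}(2r^2-1),\qquad\tau=(n\eps/M)^{1/2}.
$$
We claim that
\begin{equation}\label{block}
\sum_{m\in\mathcal I_M}b_m^2\le c\tau^{-2\alpha}.
\end{equation}
Since $p_{n,k}(r)^2\sim n(n/M)^ar^{-2\beta}b_m^2$, the block then contributes at
most $cnr^{-2\beta}\eps^{-\alpha}(M/n)^{1/2}$, and summation over $M$ completes
the proof of \eqref{goal}.

To prove \eqref{block}, we insert \eqref{hyp} in the identity
$$
\sum_{m\ge0}\frac{(a+1)_m}{m!}\,{}_2F_1(-m,s;a+1;\eps)\,t^m
=(1-t)^{s-a-1}(1-t+\eps t)^{-s}
$$
with $s=n+\lambda$ and $t=z/r$. This shows that $b_m$ is the $m$-th Taylor
coefficient of
$$
f(z)=b(z)^N(1-rz)^{-a-1},\qquad b(z)=\frac{r-z}{1-rz},
$$
which is analytic in the unit disk slit along $[r,1)$. As
$b'=-\eps(1-rz)^{-2}$, the function $g=(zf)'$ satisfies
\begin{equation}\label{gbound}
|g(z)|\le c|b(z)|^{N-1}\big(n\eps|1-rz|^{-a-3}+|1-rz|^{-a-2}\big).
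\end{equation}
Let $\varrho=1-1/(2M)$. Cauchy's formula gives $(m+1)b_m=C_m+C_m'$, where $C_m$
comes from the circle $|z|=\varrho$ and $C_m'$ from the two sides of
$[r,\varrho]$. If $r\ge\varrho$, then $C_m'=0$.

For $z=\varrho e^{it}$, $|t|\le\pi$, we have $|1-rz|\ge c|t|$ and
$1-|b(z)|^2=\eps(1-\varrho^2)|1-rz|^{-2}$. Hence
$|b(z)|^{N-1}\le\exp(-c\tau^2|1-rz|^{-2})$, and \eqref{gbound} gives
$$
|g(z)|\le cn\eps(\tau+|t|)^{-a-3}+c(\tau+|t|)^{-a-2}.
$$
Since $\varrho^{-m}\le4$ on $\mathcal I_M$, Parseval's identity shows that
$$
\sum_{m\in\mathcal I_M}|C_m|^2\le c(n\eps)^2\tau^{-2a-5}+c\tau^{-2a-3}
=c\tau^{-2\alpha}(M^2+\tau^{-2})\le cM^2\tau^{-2\alpha}.
$$
The last step uses $Mn\eps>1$.

For $z\in[r,\varrho]$ we have $\eps/2\le1-rz\le\eps$. With $s=1/z-1$,
$$
\frac{|b(z)|}z=1-\frac{r(1-z^2)}{z(1-rz)}\le e^{-rs/\eps}.
$$
Also $|b|^{N-1}z^{-m-1}\le(|b|/z)^{N-1}z^{-3}$, because $m\le n$. Using
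$nr/\eps\ge1$, we obtain
$$
|C_m'|\le cn\eps^{-a-2}\int_{1/(2M)}^\infty e^{-cnrs/\eps}(1+s)\,ds
\le cr^{-1}\eps^{-a-1}e^{-cnr/(M\eps)} .
$$
Both for $r\le r_0$ and for $r>r_0$, the block has at most $c(Mr)^2$ elements.
Therefore
$$
M^{-2}\sum_{m\in\mathcal I_M}|C_m'|^2\le c\eps^{-2a-2}e^{-cnr/(M\eps)}\le c\tau^{-2\alpha}.
$$
Indeed, if $r\le r_0$, then $\eps\sim\tau\sim1$. If $r>r_0$, the exponential
absorbs all powers of $n/M$ and $1/\eps$. This proves \eqref{block}.
\proofend

Let $1\le R\le4n$. We say that a smooth function $G$ on $\mathbb R^2$ is
\emph{of type $(n,R)$} if it is even in each variable, is supported in
$\big||s|+|t|-2n\big|\le cR$, and satisfies
$|\partial^\gamma G|\le c_\gamma R^{-|\gamma|}$ for all $\gamma$. Put
$$
\Omega_{n,R}(\bdx)=\Big(\frac{n\,w_R(\bdx)}{R\,w_n(\bdx)}\Big)^{1/2}.
$$

\begin{lem}\label{lem:even}
If $G$ is of type $(n,R)$, then for each $J\ge0$
$$
\int_B|\cK_G(\bdx,\bdy)|\,(1+Rd(\bdx,\bdy))^J\,d\mu(\bdy)\le c\,\Omega_{n,R}(\bdx).
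$$
The constant is at most a multiple of the sum of finitely many $c_\gamma$.
\end{lem}

{\it Proof. }
Choose a Schwartz function $\phi$, even in each variable, whose Fourier
transform is $1$ near the origin and is supported in $|t_1|+|t_2|\le1$. Let
$\phi_i=(2^i/R)^2\phi(2^i\,\cdot/R)$, $G_0=G*\phi_0$ and
$G_i=G*(\phi_i-\phi_{i-1})$ for $i\ge1$. Then $G=\sum_iG_i$. All moments of
$\phi_i-\phi_{i-1}$ vanish, so Taylor's formula gives, for any $J'$,
$$
|G_i(s,t)|\le c2^{-iJ'}\Big(1+\big||s|+|t|-2n\big|/R\Big)^{-J'}.
$$
Since $|\Lambda_{j,k}|+|\nu_k|=2j+O(1)$, Proposition \ref{pro:diag} yields, for
large $J'$,
$$
\|\cK_{G_i}(\bdx,\cdot)\|_2^2\le c4^{-iJ'}\sum_{j\ge0}
\Big(1+\frac{|j-n|}R\Big)^{-2J'}\frac{j+1}{w_{j+1}(\bdx)}
\le c4^{-iJ'}\frac{Rn}{w_n(\bdx)} .
$$
Here we used \eqref{doub}. For the terms with $j<n/2$, note that the first
factor is at most $cR/n$ and that
$\sum_{j<n/2}(j+1)(n/(j+1))^{\sigma'}\le cn^2$, as $\sigma'<2$. By Lemma
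\ref{lem:speed}, $\cK_{G_i}(\bdx,\cdot)$ is supported in the ball of radius
$2^i/R$ about $\bdx$. By \eqref{vol} and \eqref{doub}, this ball has measure at
most $c2^{i(2\sigma+1)}R^{-2}w_R(\bdx)$. Now apply the Cauchy--Schwarz
inequality and sum over $i$.
\proofend

A function of the degree is not even in $\Lambda$ and $\nu$, and its even
extension has corners. The next lemma deals with this. Fix an even function
$\chi\in C^\infty(\mathbb R)$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and
support in $[-2,2]$. Let $\eta(t)=\chi(t)-\chi(2t)$ for $t>0$, and $\eta(t)=0$
otherwise.

\begin{lem}\label{lem:onevar}
There is an integer $J$ with the following property. If $h$ is smooth and
supported in a fixed bounded interval, and $R\ge1$, then $h(\Lambda/R)$ and
$h(\nu/R)$ have norm at most $c\|h\|_{C^J}$ on $L^1(\mu)$.
\end{lem}

{\it Proof. }
First let $h$ be even. Since $|\nu|\le|\Lambda|+\frac12$, we have
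$h(\Lambda/R)=G(\Lambda,\nu)$ with $G(s,t)=h(s/R)\chi(t/(cR))$. This function is
of type $(\lceil R\rceil,R)$, and Lemma \ref{lem:even} applies. The operator
$h(\nu/R)$ acts on $\theta$ alone. For it we repeat the proofs of Lemmas
\ref{lem:speed} and \ref{lem:even} on $[0,\pi]$ with the measure
$\sin^{2\beta}\theta\,d\theta$. There an interval of radius $\rho$ about $\theta$
has measure at most $c\rho(\sin\theta+\rho)^{2\beta}$, and \eqref{qbound} gives
$$
\sum_k(1+k/R)^{-2J'}q_k(\theta)^2\le cR(\sin\theta+R^{-1})^{-2\beta}.
$$
The product of these bounds for $\rho=2^i/R$ is at most $c2^{ci}$, as required.

For general $h$ we subtract $h(0)\chi$ and assume $h(0)=0$. The even functions
$h_i(t)=h(2^{-i}|t|)\eta(|t|)$ satisfy $\|h_i\|_{C^J}\le c2^{-i}\|h\|_{C^J}$, and
$h(t)=\sum_{i\ge-c}h_i(2^it)$ for $t>0$. The first part of the proof applies to
the terms with $2^i\le R$, and their norms are summable. What is left is a
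bounded multiplier supported on $\Lambda_{j,k}<2$, respectively $\nu_k<2$. This
involves only boundedly many of the projections onto $\Phi_{j,k}$, respectively
$q_k$, each of which is bounded on $L^1(\mu)$.
\proofend

\begin{pro}\label{pro:bump}
Let $1\le R\le4n$, and let $F\in C^\infty(\mathbb R)$ be supported in
$|t-n|\le cR$ with $|F^{(i)}|\le c_iR^{-i}$ for all $i$. Then
$$
\Big\|\sum_jF(j)P_j(\bdx,\cdot)\Big\|_1\le c\,\Omega_{n,R}(\bdx).
$$
\end{pro}

{\it Proof. }
Write $F(j)=H((\Lambda+\nu-2n)/R)$, where $H$ is supported in a fixed interval
$[-c_0,c_0]$ and has uniformly bounded derivatives. Then
$H(t)=\int\widehat H(\xi)e^{i\xi t}d\xi$ with $\widehat H$ uniformly rapidly
decreasing. Let $\kappa>0$ be a small constant.

If $R\ge\kappa n$, then $\Omega_{n,R}\sim1$ and
$$
F(j)=\int\widehat H(\xi)e^{-2in\xi/R}\,
\big[e^{i\xi\Lambda/R}\chi(\Lambda/(cR))\big]\big[e^{i\xi\nu/R}\chi(\nu/(cR))\big]\,d\xi .
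$$
The claim follows from Lemma \ref{lem:onevar}.

If $R<\kappa n$, then $F(j)\ne0$ implies $\Lambda\ge n/2\ge2R$. As
$\nu>-\frac12$, we have $F(j)(1-\chi(\nu/R))=G(\Lambda,\nu)$ with
$$
G(s,t)=H\big((|s|+|t|-2n)/R\big)(1-\chi(s/R))(1-\chi(t/R)).
$$
This function is of type $(n,R)$. For the other part we write
$$
F(j)\chi(\nu/R)=\int\widehat H(\xi)\,\big[e^{i\xi\nu/R}\chi(\nu/R)\big]\,G_\xi(\Lambda,\nu)\,d\xi,
$$
where
$$
G_\xi(s,t)=e^{i\xi(|s|-2n)/R}\chi\Big(\frac{|s|-2n}{(c_0+2)R}\Big)\chi\Big(\frac t{2R}\Big)
$$
is of type $(n,R)$ with constants growing polynomially in $\xi$. Apply Lemma
\ref{lem:even} to $G$ and $G_\xi$, and let the operator in brackets act on
$\cK_{G_\xi}(\bdx,\cdot)$, using Lemma \ref{lem:onevar}.
\proofend

{\it Proof of the upper estimates in Theorems \ref{th-main} and \ref{th-point}. }
For $R=1,2,4,\dots\le4n$ let
\begin{equation}\label{FR}
F_R(t)=\frac{A_{n-t}^\delta}{A_n^\delta}\,\eta\Big(\frac{n-t+1}R\Big).
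\end{equation}
Then $\cS_n^\delta=\sum_R\sum_jF_R(j)\mathcal P_j$. By Stirling's formula,
$(n/R)^\delta F_R$ satisfies the hypotheses of Proposition \ref{pro:bump}. Hence
$$
L_n^\delta(\bdx)\le c\sum_R(R/n)^\delta\,\Omega_{n,R}(\bdx).
$$
By \eqref{doub}, $\Omega_{n,R}(\bdx)\le c(n/R)^\sigma$ uniformly in $\bdx$. For
fixed $\bdx$ we have $w_R(\bdx)\sim R^{1-2\sigma(\bdx)}$ for $R\ge1$, and so
$\Omega_{n,R}(\bdx)\sim(n/R)^{\sigma(\bdx)}$. Summing the geometric series gives
both estimates.
\proofend

\section{Proof of the lower estimates}\label{sec:lower}

We begin with an asymptotic formula for the radial factors that is uniform in
$k$. Put $\kappa=\nu_k/\Lambda_{j,k}$ and
$$
S_{j,k}(\psi)=\int_0^\psi\sqrt{\Lambda_{j,k}^2-\nu_k^2\sec^2t}\;dt .
$$

\begin{lem}\label{lem:hilb}
Fix $\psi_1\in(0,\frac\pi2)$. Uniformly for $0\le\kappa\le\frac12\cos\psi_1$ and
$1/j\le\psi\le\psi_1$, as $j\to\infty$,
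\begin{align*}
p_{j,k}(1)&=\frac{\sqrt2\,\Lambda^\alpha(1-\kappa^2)^{a/2}}{2^a\Gamma(a+1)}\,(1+O(1/j)),\\
v_{j,k}(\psi)&=\frac2{\sqrt\pi}(1-\kappa^2\sec^2\psi)^{-1/4}
\cos\big(S_{j,k}(\psi)-\alpha\pi/2\big)+O(1/(j\psi)).
\end{align*}
\end{lem}

{\it Proof. }
We have $m=j-k\sim j$ and $4mj=(\Lambda^2-\nu^2)(1+O(1/j))$, so the first
formula follows from \eqref{norm}. The function $\zeta=S_{j,k}(\psi)/\Lambda$ is
odd and smooth in $\psi$, with $\zeta'\sim1$, uniformly in $\kappa$. In
particular $\zeta'\sin\psi=\zeta(1+O(\psi^2))$. Liouville's substitution
$V=(\zeta')^{1/2}v_{j,k}$ therefore turns \eqref{ode} into
$$
\frac{d^2V}{d\zeta^2}+\Big(\Lambda^2-\frac{a^2-\frac14}{\zeta^2}\Big)V=e(\zeta)V
$$
with $e$ uniformly bounded. The equation $y''+(1-(a^2-\frac14)z^{-2})y=0$ has the
solution $y_1=\sqrt zJ_a(z)$, of order $z^\alpha$ at $0$. It has a second
solution $y_2$ with Wronskian $1$, of order $z^{1-\alpha}$ at $0$ (of order
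$\sqrt z\log z$ if $a=0$). Both are bounded at infinity. As $\alpha>-\frac12$,
the kernel $\mathcal G(z,z')=y_1(z')y_2(z)-y_1(z)y_2(z')$ satisfies
\begin{equation}\label{green}
\int_0^z|\mathcal G(z,z')|\min\{1,z'\}^\alpha\,dz'\le cz\min\{1,z\}^\alpha ,
\end{equation}
and the integral is $O(z^{\alpha+2}|\log z|)$ as $z\to0$. Since
$V=(1-\kappa^2)^{-a/2}p_{j,k}(1)\zeta^\alpha+O(\zeta^{\alpha+2})$ near $0$, and
$1-\alpha<\alpha+2$, variation of constants gives
$$
V(\zeta)=Cy_1(\Lambda\zeta)+\frac1\Lambda\int_0^\zeta\mathcal G(\Lambda\zeta,\Lambda t)e(t)V(t)\,dt,
$$
with no term in $y_2$. The first formula shows that $C=\sqrt2(1+O(1/j))$. By
\eqref{green}, the integral operator has norm $O(1/\Lambda)$ with respect to
$\sup|V(\zeta)|\min\{1,\Lambda\zeta\}^{-\alpha}$. Hence
$V=\sqrt2\,y_1(\Lambda\zeta)+O(1/j)$ for $\psi\ge1/j$. It remains to insert
$y_1(z)=\sqrt{2/\pi}\cos(z-\alpha\pi/2)+O(1/z)$.
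\proofend

We use two estimates for $\sum e^{i\phi(k)}$ over an interval of length at most
$n$ \cite[Theorems 2.1 and 2.2]{GK}. If $\phi'$ is monotone and stays at distance
at least $\eps$ from $2\pi\mathbb Z$, the sum is $O(1/\eps)$ (Kusmin--Landau). If
$|\phi''|\sim\eps$, it is $O(n\eps^{1/2}+\eps^{-1/2})$ (van der Corput). By
partial summation, both allow coefficients of bounded variation.

\begin{lem}\label{lem:sum}
Let $s$ be a real function on a subinterval of $[n/c,n]$ with
$\rho\le-s'\le c_0\rho$ and $-s''\sim\rho/n$. Let $d_k$ be real numbers supported
in this interval with $\sum|d_{k+1}-d_k|\le c$ and $\sum d_k^2\sim n$. Put
$$
Z(t)=\sum_kd_ke^{i(s(k)+\nu_kt)},\qquad I=[\rho/2,2c_0\rho].
$$
If $\rho$ is small enough and $n\rho$ is large enough, then $|Z(t)|\le c/\rho$
for $t\notin I+2\pi\mathbb Z$, and
$$
\int_I|\re(e^{i\xi}Z(t))|\,dt\ge c\sqrt{n\rho}\qquad\text{for all }\xi\in\mathbb R.
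$$
\end{lem}

{\it Proof. }
The function $|Z|$ has period $2\pi$. The two estimates above give
$|Z|\le c\sqrt{n/\rho}$ everywhere and $|Z(t)|\le c/(\rho+|t|)$ on
$[-\pi,\pi]\setminus I$. Also $\int_{-\pi}^\pi|Z|^2\sim n$. The function
$e^{-2i\beta t}Z^2$ is a trigonometric polynomial with frequencies $l\ge n/c$,
and $\int_{-\pi}^\pi e^{i(l+2\beta)t}dt=O(1/l)$. By the Cauchy--Schwarz inequality,
$$
\Big|\int_{-\pi}^\pi Z^2\,dt\Big|\le cn^{-1/2}\|Z^2\|_{L^2(-\pi,\pi)}\le c\sqrt{n/\rho}.
$$
Therefore $\int_I(\re(e^{i\xi}Z))^2dt\ge cn-O(\sqrt{n/\rho})-O(1/\rho)\ge cn$.
Divide by the bound for $|Z|$.
\proofend

{\it Proof of the lower estimates in Theorems \ref{th-main} and \ref{th-point}. }
As $\sigma=\max\sigma(\bdx)$, it suffices to consider Theorem \ref{th-point}.
Since $L_n^\delta\ge1$, we may assume that $n$ is large. Fix $\bdx$; from now on
constants may depend on it. We shall find a function $\widetilde\cK$ with
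$\|\widetilde\cK\|_1\le cL_n^\delta(\bdx)$, and disjoint sets $E_\rho$, such that
\begin{equation}\label{shell}
\int_{E_\rho}|\widetilde\cK|\,d\mu\ge c(n\rho)^{\sigma(\bdx)-\delta}
\end{equation}
whenever $\rho$ is a small enough power of $2$ and $n\rho$ is large enough.
Summation over $\rho$ then gives
$L_n^\delta(\bdx)\ge c\,\ell_n(\sigma(\bdx)-\delta)$.

Let $D$ be a large power of $2$, to be chosen last, and put $T=D/\rho$. The
constants $c$ and those in $O(\cdot)$ do not depend on $D$. We write $o(1)$ for
terms that, for fixed $D$, tend to zero uniformly as $\rho\to0$ and
$n\rho\to\infty$.

\medskip\noindent
{\it Case 1.} The point $\bdx$ is not the vertex $(0,0)$.

Let $\bdx$ have coordinates $\psi_0<\frac\pi2$ and $\theta_0$. By symmetry we may
assume $\theta_0\le\frac\pi2$. Put $\alpha_0=\alpha$ if $\psi_0=0$ and
$\alpha_0=0$ otherwise. Put $\beta_0=\beta$ if $\theta_0=0$ and $\beta_0=0$
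otherwise. Then $\sigma(\bdx)=\frac12+\alpha_0+\beta_0$. Fix
$\psi_1\in(\psi_0,\frac\pi2)$, and let $\kappa_0=\frac1{10}\cos\psi_1$ and
$\eta_k=\eta(\nu_k/(\kappa_0n))$. Define
$$
\widetilde\cK(\bdy)=\sum_{k\le j\le n}\frac{A_{n-j}^\delta}{A_n^\delta}\,\eta_k\,
\Phi_{j,k}(\bdx)\Phi_{j,k}(\bdy),\qquad
E_\rho=\{\rho<\psi-\psi_0\le2\rho\}.
$$
Lemma \ref{lem:onevar} gives $\|\widetilde\cK\|_1\le cL_n^\delta(\bdx)$. Split
$\widetilde\cK=\cK'+\cK''$, where $\cK'$ comes from the pieces \eqref{FR} with
$R\le T$ and $\cK''$ from those with $R>T$.

Since $\Lambda>\nu$, we have $(n/R)^\delta F_R(j)\eta_k=G(\Lambda_{j,k},\nu_k)$
for the following function of type $(n,R)$:
$$
G(s,t)=\Big(\frac nR\Big)^\delta F_R\Big(\frac{|s|+|t|-\lambda-\beta}2\Big)\,
\eta\Big(\frac{|t|}{\kappa_0n}\Big)\Big(1-\chi\Big(\frac{8s}{\kappa_0n}\Big)\Big).
$$
On $E_\rho$ we have $d(\bdx,\bdy)\ge\rho$. Lemma \ref{lem:even}, with $J$ large,
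thus yields
\begin{equation}\label{tail}
\int_{E_\rho}|\cK''|\,d\mu\le c\sum_{R>T}(R\rho)^{-J}(n/R)^{\sigma(\bdx)-\delta}
\le\frac cD(n\rho)^{\sigma(\bdx)-\delta}.
\end{equation}

For $\bdy\in E_\rho$ put $a_l=A_l^\delta\chi((l+1)/T)$. Then
\begin{gather*}
A_n^\delta\,\omega^{1/2}\cK'(\bdy)=\sum_k\eta_k\,c_k\,q_k(\theta_0)\,\sin^\beta\theta\,q_k(\theta),\\
c_k=\sum_{l\ge0}a_l\,p_{n-l,k}(\cos\psi_0)\,v_{n-l,k}(\psi).
\end{gather*}
We first evaluate $c_k$. Only $l<2T=o(1)\,n$ occurs, and
$\sum|a_l|\le cT^{\delta+1}$. Regard $j$ and $k$ as real variables and put
$s^\pm(j,k)=S_{j,k}(\psi)\pm S_{j,k}(\psi_0)$. If $\eta_k\ne0$ and $j=n-l$, Lemma
\ref{lem:hilb} applies and gives
\begin{align*}
n^{-\alpha_0}p_{j,k}(\cos\psi_0)v_{j,k}(\psi)
={}&g_k\cos\big(s^-(j,k)-\alpha_0\pi/2\big)\\
&+g_k\cos\big(s^+(j,k)-\alpha\pi\big)+o(1),
\end{align*}
where the term with $s^+$ is present only if $\psi_0>0$. The amplitude has been
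frozen at $j=n$. It satisfies $g_k\sim1$ and $g_{k+1}-g_k=O(1/n)$.

We have $\partial_jS_{j,k}(\psi)=2\arcsin(\sin\psi/\sqrt{1-\kappa^2})$. So for
$\psi_0>0$ the derivative $\partial_js^+$ is monotone in $j$ and stays in a
compact subset of $(0,2\pi)$. By the Kusmin--Landau estimate, the terms with
$s^+$ contribute $O(1+T^\delta)=o(1)\rho^{-\delta-1}$ to $n^{-\alpha_0}c_k$.

Put $s(k)=s^-(n,k)$ and $\tau_k=\partial_js^-(n,k)\sim\rho$. Since
$\partial_j^2s^-=O(\rho/n)$ and $\rho T^2/n=o(1)$, we have
$s^-(n-l,k)=s(k)-l\tau_k+o(1)$. The series $\sum A_l^\delta e^{-il\tau}$ has Abel
sum $(1-e^{-i\tau})^{-\delta-1}$. Summing its tail by parts $J\ge\delta+2$ times,
we find for $\tau\sim\rho$
\begin{align}
\sum_la_le^{-il\tau}&=(1-e^{-i\tau})^{-\delta-1}+O(T^{\delta+1-J}\rho^{-J})\notag\\
&=\tau^{-\delta-1}\big(e^{-i\pi(\delta+1)/2}+O(1/D)+o(1)\big).\label{abel}
\end{align}
With $\xi_0=(\alpha_0+\delta+1)\pi/2$ and
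$\tilde g_k=g_k(\rho/\tau_k)^{\delta+1}$, it follows that
$$
c_k=n^{\alpha_0}\rho^{-\delta-1}\big[\tilde g_k\cos(s(k)-\xi_0)+O(1/D)+o(1)\big].
$$
Again $\tilde g_k\sim1$ and $\tilde g_{k+1}-\tilde g_k=O(1/n)$. Thus
\begin{equation}\label{split}
A_n^\delta\,\omega^{1/2}\cK'(\bdy)=n^{\alpha_0+\beta_0}\rho^{-\delta-1}
\big(\Sigma(\theta)+\mathcal E(\theta)\big),
\end{equation}
where
$$
\Sigma(\theta)=\sum_k\eta_k\tilde g_k\cos(s(k)-\xi_0)\,
n^{-\beta_0}q_k(\theta_0)\,\sin^\beta\theta\,q_k(\theta).
$$
The errors in $c_k$ do not depend on $\theta$, and
$n^{-\beta_0}q_k(\theta_0)=O(1)$. By Parseval's identity,
\begin{equation}\label{err}
\|\mathcal E\|_{L^2(0,\pi)}\le\sqrt n\,\big(O(1/D)+o(1)\big).
\end{equation}

Next we sum over $k$. As $\partial_k\Lambda=-1$ and $\partial_k\nu=1$,
differentiation gives, with $\Lambda=\Lambda_{n,k}$,
$$
-s'(k)=\int_{\psi_0}^\psi\frac{\Lambda+\nu\sec^2t}{(\Lambda^2-\nu^2\sec^2t)^{1/2}}\,dt,\qquad
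-s''(k)=\int_{\psi_0}^\psi\frac{(\Lambda+\nu)^2\sec^2t}{(\Lambda^2-\nu^2\sec^2t)^{3/2}}\,dt .
$$
Hence Lemma \ref{lem:sum} applies with $d_k=\eta_k\tilde g_k(k/n)^{\beta_0}$. Let
$\theta=\theta_0+t$ with $t\in I$. By \eqref{darboux},
\begin{align*}
n^{-\beta_0}q_k(\theta_0)\sin^\beta\theta\,q_k(\theta)
={}&c(k/n)^{\beta_0}\cos(\nu_kt-\beta_0\pi/2)\\
&+c\cos\big(\nu_k(t+2\theta_0)-\beta\pi\big)+O(1/(n\rho)),
\end{align*}
where the second cosine is present only if $\theta_0>0$. The point $-t$ lies
outside $I+2\pi\mathbb Z$, and so do $\pm(t+2\theta_0)$ if $\theta_0>0$ and
$\rho$ is small. Consequently
$$
\Sigma(\theta_0+t)=c\re\big(e^{-i(\xi_0+\beta_0\pi/2)}Z(t)\big)+O(1/\rho),\qquad t\in I.
$$
Lemma \ref{lem:sum} and \eqref{err} now give
$$
\int_I|\Sigma+\mathcal E|(\theta_0+t)\,dt\ge\sqrt{n\rho}\,\big(c-O(1/D)-o(1)\big).
$$
On the part of $E_\rho$ where $\theta-\theta_0\in I$ we have
$\omega^{1/2}\sim\rho^{\alpha_0+\beta_0}$. Using \eqref{split} and
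$A_n^\delta\sim n^\delta$, and integrating over $\psi$, we obtain
\begin{equation}\label{mainterm}
\int_{E_\rho}|\cK'|\,d\mu\ge(n\rho)^{\sigma(\bdx)-\delta}\big(c-O(1/D)-o(1)\big).
\end{equation}
For large $D$, \eqref{tail} and \eqref{mainterm} imply \eqref{shell}.

\medskip\noindent
{\it Case 2.} The point $\bdx$ is the vertex, where $\sigma(\bdx)=\beta+\frac12$.

Now $\Phi_{j,k}(\bdx)=0$ for $k\ge1$. Let $\varphi=\frac\pi2-\psi=d(\bdx,\bdy)$
and $E_\rho=\{\rho<\varphi\le2\rho\}$. Let $\widetilde\cK$ be the part of
$\cK_n^\delta(\bdx,\cdot)$ that comes from the pieces \eqref{FR} with
$R\le n/8$. By Proposition \ref{pro:bump} the other pieces have bounded $L^1$
norm, so $\|\widetilde\cK\|_1\le cL_n^\delta(\bdx)$. Split
$\widetilde\cK=\cK'+\cK''$ as before. The estimate \eqref{tail} follows from
Lemma \ref{lem:even} applied to
$$
G(s,t)=(n/R)^\delta F_R\big((|s|-\lambda)/2\big)\,\chi\big(t/((1+|\beta|)R)\big).
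$$
By \eqref{norm} and \cite[(8.21.18)]{Sz}, for $\bdy\in E_\rho$ and $j\sim n$,
$$
p_{j,0}(0)v_{j,0}(\psi)=cj^{\beta+\frac12}
\big[\cos\big((2j+\lambda)\varphi-(\beta+\tfrac12)\pi/2\big)+O(1/(n\rho))\big].
$$
Together with \eqref{abel} for $\tau=2\varphi$, this gives, for a constant
$\xi_1$,
\begin{multline*}
A_n^\delta\cos^\alpha\varphi\,\sin^{\beta+\frac12}\varphi\;\cK'(\bdy)\\
=cn^{\beta+\frac12}\varphi^{-\delta-1}
\big[\cos((2n+\lambda)\varphi-\xi_1)+O(1/D)+o(1)\big].
\end{multline*}
Integration over $E_\rho$ yields \eqref{mainterm}, and \eqref{shell} follows as
in Case 1.
\proofend

\end{document}
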